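\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title[Strings and bands for wGWA]{A short proof of the classification\\
of simple weight modules over\\ weak generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L{\"u}, Mazorchuk and Zhao proved that every simple weight module over a weak
generalized Weyl algebra with essential defining endomorphism is a string module
or a band module. We give a short self-contained proof of this theorem. It
follows one suitably chosen weight vector under the powers of the two generators.
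The module is a band module if this vector returns to its own weight space, and a
string module if it does not.
\end{abstract}
\maketitle

\section{Introduction and description of the result}\label{s1}

Fix a commutative unital ring $R$, a unital endomorphism $\sigma$ of $R$ and an
element $t\in R$. The {\em weak generalized Weyl algebra} $A=A(R,\sigma,t)$ is
obtained by adjoining to $R$ two elements $X$ and $Y$ which satisfy
\begin{equation}\label{rel}
YX=t,\quad XY=\sigma(t),\quad Xr=\sigma(r)X,\quad rY=Y\sigma(r)\qquad(r\in R).
\end{equation}
For bijective $\sigma$ these are Bavula's generalized Weyl algebras \cite{Ba}.
Their weight modules were described by Drozd, Guzner and Ovsienko \cite{DGO};
see \cite[Section~4]{Ha} for an account, and \cite{GRW} for an extension to
Bell--Rogalski algebras. Non-bijective $\sigma$ are needed to cover generalized
Heisenberg algebras \cite{CRM,LZ} and their quantum analogues \cite{LR}.

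Weak generalized Weyl algebras were introduced by L{\"u}, Mazorchuk and Zhao in
\cite{LMZ}. The main theorem there says that, if $\sigma$ is essential, then all
simple weight modules are string modules or band modules. The new difficulty,
compared with \cite{DGO}, is that $X$ may send a weight vector to a sum of vectors
of different weights. The proof in \cite[Section~4]{LMZ}, the only one we know,
first arranges the support along a path by an inductive construction. It then
shows, by separate arguments, that each of $X$ and $Y$ is injective or locally
nilpotent, and finally treats seven cases.

We prove the same theorem, in the same generality, without these three steps.
Start from a vector $v$ of non-periodic weight, if the module has one, and from
any nonzero weight vector otherwise. Then all $X^jv$ and $Y^jv$ lie in weight
spaces, and they span the module over $R$. If none of them with $j>0$ is a nonzero
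vector of the same weight as $v$, then the nonzero ones are independent. This
gives all four types of string modules at once. If one of them is, then a power of
$X$ or $Y$ is a nonzero normal operator, hence invertible. This gives both types
of band modules at once.

The theorem and the modules are due to \cite{LMZ}. So are, in essence, the
preliminary Lemmata~\ref{lem1} and~\ref{lem2}, of which we give direct proofs.
The use of a skew Laurent polynomial ring on a finite orbit goes back to
\cite{DGO}, and the argument with a normal element is standard. The distinction
between periodic and non-periodic weights parallels that between rational and
irrational paths for Chen's modules over Leavitt path algebras \cite{Ch}. Our
contribution is the choice of $v$ and the resulting dichotomy. No result of the
papers just mentioned is used in the proof.

Section~\ref{s2} contains the definitions. Section~\ref{s3} contains the
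classification, Theorem~\ref{main}, and its proof. In Section~\ref{s4} a
generalized Heisenberg algebra shows why $v$ has to be chosen with care.

\section{Weight modules, strings and bands}\label{s2}

\subsection{Essential endomorphisms}\label{s2.1}

For a maximal ideal $\m$ of $R$ put $\Bbbk_\m:=R/\m$. As in \cite{LMZ}, we assume
throughout that $\sigma$ is {\em essential}, which means that $\sigma(R)+\m=R$ for
every maximal ideal $\m$. Then
\begin{displaymath}
\pi(\m):=\sigma^{-1}(\m)
\end{displaymath}
is again a maximal ideal, and $\sigma$ induces an isomorphism
$\Bbbk_{\pi(\m)}\to\Bbbk_\m$. For maximal ideals $\m$ and $\n$, the inclusion
$\sigma(\n)\subset\m$ is equivalent to $\n=\pi(\m)$.

We call $\m$ {\em periodic} if $\pi^k(\m)=\m$ for some $k\geq1$. The map $\pi$
permutes the periodic ideals, which thus fall into finite {\em cycles}.

\subsection{The generators and weight spaces}\label{s2.2}

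An $A$-module $M$ is a {\em weight module} if it is the direct sum of its
{\em weight spaces} $M_\m:=\{u\in M:\m u=0\}$, where $\m$ runs over the maximal
ideals. Those $\m$ with $M_\m\neq0$ are the {\em weights} of $M$, and they form the
set $\supp(M)$. We do not assume that weight spaces have finite dimension.

\begin{lemma}\label{lem1}
Let $M$ be a weight module and $u\in M_\m$.
\begin{enumerate}[$($i$)$]
\item We have $Yu\in M_{\pi(\m)}$ and $Y(Ru)=RYu$.
\item We have $Xu\in\bigoplus_{\pi(\n)=\m}M_\n$. If $Xu$ lies in a single weight
space, then $X(Ru)=RXu$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\sigma$ is essential, $\sigma(R)w=Rw$ for every $w$ in a weight space. So the
two equalities follow from $Y\sigma(R)u=RYu$ and $XRu=\sigma(R)Xu$. Next,
$\pi(\m)Yu=Y\sigma(\pi(\m))u=0$. Finally, $\sigma(\m)Xu=X\m u=0$, so a nonzero
component of $Xu$ in $M_\n$ forces $\sigma(\m)\subset\n$.
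\end{proof}

\subsection{String modules}\label{s2.3}

Let $I\subset\Z$ be a nonempty interval, finite or infinite. Let $\m_i$, $i\in I$,
be maximal ideals with $\pi(\m_i)=\m_{i-1}$ whenever $i-1,i\in I$. Assume that
$\sigma(t)\in\m_i$ if $i=\min I$, and that $t\in\m_i$ if $i=\max I$. The associated
{\em string module} is the $R$-module $\bigoplus_{i\in I}\Bbbk_{\m_i}e_i$ with
\begin{equation}\label{string}
X(re_i)=\sigma(tr)e_{i+1},\qquad Y(\sigma(r)e_i)=re_{i-1}
\qquad(r\in R,\ i\in I),
\end{equation}
where $e_i:=0$ for $i\notin I$. These maps are well defined by
Subsection~\ref{s2.1}, and they satisfy \eqref{rel}. After a shift, $I$ is $\Z$,
$\Z_{\geq0}$, $\Z_{\leq0}$ or $\{0,\dots,n\}$. These are the double infinite, right
infinite, left infinite and bounded string modules of
\cite[Subsection~2.4]{LMZ}.

\subsection{Band modules}\label{s2.4}

Let $\m$ be periodic with minimal period $k$. List its cycle as a $k$-periodic
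sequence $(\m_i)_{i\in\Z}$ with $\m_0=\m$ and $\pi(\m_i)=\m_{i-1}$. Composing the
isomorphisms $\Bbbk_{\m_i}\to\Bbbk_{\m_{i+1}}$ induced by $\sigma$, or their
inverses, we get isomorphisms $\tau_i:\Bbbk_\m\to\Bbbk_{\m_i}$ for $i\in\Z$, with
$\tau_0=\mathrm{id}$. Put $\overline{\sigma}:=\tau_k$ and
\begin{displaymath}
\mathbf{P}:=\Bbbk_\m[\alpha,\alpha^{-1};\overline{\sigma}],\qquad
\alpha c=\overline{\sigma}(c)\alpha\quad(c\in\Bbbk_\m).
\end{displaymath}
A skew Laurent polynomial ring over a field is a principal left ideal domain
\cite[Section~1.4]{MR}. So the simple $\mathbf{P}$-modules are the modules
$L=\mathbf{P}/\mathbf{P}f$ with $f$ irreducible.

Take such an $L$ and an interval $J=\{a,\dots,b\}$ of $k$ integers. Let $B$ be the
direct sum of copies $\{u^{(i)}:u\in L\}$ of $L$, one for each $i\in J$. Define an
action of $R$ and an additive bijection $T$ on $B$ by
\begin{equation}\label{band}
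ru^{(i)}=\big(\tau_i^{-1}(r+\m_i)u\big)^{(i)},\qquad
Tu^{(i)}=\begin{cases}u^{(i+1)},&i<b,\\(\alpha u)^{(a)},&i=b.\end{cases}
\end{equation}
Then $Tr=\sigma(r)T$, so each of the following choices satisfies \eqref{rel}:
\begin{align*}
N^f&:\quad J=\{0,\dots,k-1\},& X&=T,& Y&=tT^{-1};\\
M^f&:\quad J=\{1-k,\dots,0\},& X&=\sigma(t)T,& Y&=T^{-1}.
\end{align*}
These are the {\em band modules} of \cite[Subsection~4.2]{LMZ}.\footnote{In the
arXiv version of \cite{LMZ}, the last step of $X$ on $N^f$ is printed as
$\alpha^{-1}$. The relation $Xr=\sigma(r)X$ requires $\alpha$, unless
$\overline{\sigma}^2=\mathrm{id}$. In that case $\alpha\mapsto\alpha^{-1}$ is an
automorphism of $\mathbf{P}$, and the two conventions give the same family.}

\section{Simple weight modules}\label{s3}

In this section $M$ is a simple weight $A$-module.

\subsection{The support}\label{s3.1}

\begin{lemma}\label{lem2}
Of any two weights of $M$, one is the image of the other under $\pi^i$ for some
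$i\geq0$.
\end{lemma}

\begin{proof}
Fix a weight $\n$. Let $U$ be the sum of all $M_\p$ such that $\pi^j(\p)=\n$ for
some $j\geq0$. By Lemma~\ref{lem1}, $U$ is stable under $R$ and $X$. Since
$rY^i=Y^i\sigma^i(r)$ and $XY^{i+1}=\sigma(t)Y^i$, the sum $\sum_{i\geq0}Y^iU$ is a
nonzero submodule, so it is $M$. Hence every weight has the form $\pi^i(\p)$, where
$\pi^j(\p)=\n$ and $i,j\geq0$. This weight equals $\pi^{i-j}(\n)$ if $i\geq j$, and
is sent to $\n$ by $\pi^{j-i}$ otherwise.
\end{proof}

\subsection{The choice of a generator}\label{s3.2}

Fix a weight $\m$ of $M$ according to the following rule:
\begin{equation}\label{choice}
\text{$\m$ is non-periodic, unless all weights of $M$ are periodic.}
\end{equation}
Fix also a nonzero $v\in M_\m$, and set
\begin{displaymath}
L_j:=RX^jv,\qquad L_{-j}:=RY^jv\qquad(j\geq0).
\end{displaymath}

\begin{lemma}\label{lem3}
Each $L_j$ lies in a single weight space, and hence is zero or a simple
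$R$-module. Moreover, $M=\sum_{j\in\Z}L_j$ and
\begin{equation}\label{shift}
XL_j\subset L_{j+1},\qquad YL_j\subset L_{j-1}\qquad(j\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $j\geq0$. By Lemma~\ref{lem1}, $Y^jv$ lies in $M_{\pi^j(\m)}$, and each nonzero
component of $X^jv$ has a weight $\n$ with $\pi^j(\n)=\m$. Suppose that $M$ has two
different weights $\n$ and $\n'$ with this property. By Lemma~\ref{lem2} we may
assume that $\n'=\pi^i(\n)$ with $i\geq1$. Applying $\pi^j$ gives $\m=\pi^i(\m)$.
By \eqref{choice}, both $\n$ and $\n'$ are then periodic. This is impossible, as
$\pi^j$ is injective on periodic ideals. The first claim follows.

Lemma~\ref{lem1} now gives $XL_j=L_{j+1}$ for $j\geq0$ and $YL_j=L_{j-1}$ for
$j\leq0$. Consequently $YL_j=tL_{j-1}$ for $j>0$ and $XL_j=\sigma(t)L_{j+1}$ for
$j<0$. This proves \eqref{shift}. Thus $\sum_jL_j$ is a nonzero submodule, and so
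it equals $M$.
\end{proof}

\subsection{The classification}\label{s3.3}

\begin{theorem}[L{\"u}, Mazorchuk and Zhao]\label{main}
If $\sigma$ is essential, then every simple weight module over $A(R,\sigma,t)$ is
isomorphic to a string module or to a band module.
\end{theorem}

The theorem is the union of the next two lemmata, whose hypotheses are
complementary.

\begin{lemma}\label{lem5}
If $L_j\cap M_\m=0$ for all $j\neq0$, then $M$ is isomorphic to a string module.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem3}, all $L_j$ with $j\neq0$ lie in
$M':=\bigoplus_{\n\neq\m}M_\n$. Put $D_j:=L_j\cap\sum_{i\neq j}L_i$. Then
$D_0\subset M_\m\cap M'=0$, so $\sum_jD_j\subset M'$. By \eqref{shift} we have
$XD_j\subset D_{j+1}$ and $YD_j\subset D_{j-1}$. Thus $\sum_jD_j$ is a proper
submodule, hence zero. In other words, $M=\bigoplus_jL_j$.

By the definition of the $L_j$, the set $I:=\{j:L_j\neq0\}$ is an interval
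containing $0$. Let $j-1,j\in I$. Then $YL_j\neq0$, for otherwise
$\bigoplus_{i\geq j}L_i$ would be a nonzero proper submodule. Each nonzero
$u\in L_j$ generates $L_j$, so $RYu=YL_j\neq0$ by Lemma~\ref{lem1}. Hence
$Yu\neq0$ and $YL_j=L_{j-1}$, that is, $Y:L_j\to L_{j-1}$ is bijective.

Starting from $e_0:=v$, we can therefore choose generators $e_j$ of $L_j$,
$j\in I$, such that $Ye_j=e_{j-1}$, where $e_j:=0$ for $j\notin I$. Let $\m_j$ be
the weight of $e_j$. If $j,j+1\in I$, then $\pi(\m_{j+1})=\m_j$ and
\begin{displaymath}
Xe_j=XYe_{j+1}=\sigma(t)e_{j+1}.
\end{displaymath}
If $j=\max I$, then $Xe_j=0$, so $te_j=YXe_j=0$ and $t\in\m_j$. If $j=\min I$, then
$\sigma(t)e_j=XYe_j=0$ and $\sigma(t)\in\m_j$. The formulae \eqref{string} now
follow from the last two relations in \eqref{rel}.
\end{proof}

\begin{lemma}\label{lem6}
If $L_j\cap M_\m\neq0$ for some $j\neq0$, then $M$ is isomorphic to a band module.
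\end{lemma}

\begin{proof}
Put $Z:=X$ if $j>0$ and $Z:=Y$ if $j<0$. Then $Z^{|j|}v$ is a nonzero vector of
weight $\m$, so $\pi^{|j|}(\m)=\m$ by Lemma~\ref{lem1}. Let $k\leq|j|$ be the
minimal period of $\m$, and note that $Z^kv\neq0$. We use the notation of
Subsection~\ref{s2.4}. By \eqref{choice} all weights are periodic, and by
Lemma~\ref{lem2} they lie in the cycle of $\m$. So $R$ acts on $M$ through its
quotient
\begin{displaymath}
\overline{R}:=\Bbbk_{\m_0}\times\dots\times\Bbbk_{\m_{k-1}},
\end{displaymath}
on which $\sigma$ induces an automorphism permuting the factors cyclically.

Since $\pi^k(\m_i)=\m_i$, the elements $t$ and $\sigma^k(t)$ vanish in the same
factors. Thus $\sigma^k(t)=ct$ in $\overline{R}$ for some unit $c$. As operators on
$M$, we get
\begin{displaymath}
X^kY=\sigma^k(t)X^{k-1}=c\,YX^k,\qquad
XY^k=Y^{k-1}\sigma^k(t)=\sigma^{1-k}(c)\,Y^kX.
\end{displaymath}
We also have $Z^k\overline{R}=\overline{R}Z^k$. Hence
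$Z^k\overline{A}=\overline{A}Z^k$, where $\overline{A}$ is the ring of operators by
which $A$ acts on $M$. The kernel and the image of $Z^k$ are therefore submodules.
As $Z^k\neq0$, it follows that $Z^k$ is bijective, and so is $Z$.

If $Z=X$, put $T:=X$, so that $Y=tT^{-1}$. If $Z=Y$, put $T:=Y^{-1}$, so that
$X=\sigma(t)T$. In both cases $Tr=\sigma(r)T$ for $r\in\overline{R}$, whence
$TM_{\m_i}=M_{\m_{i+1}}$. Thus $L:=M_\m$ is a $\mathbf{P}$-module, with $\alpha$
acting as $T^k$. It is simple: for a $\mathbf{P}$-submodule $L'$, the sum
$\sum_{i\in\Z}T^iL'$ is an $A$-submodule of $M$ which meets $L$ in $L'$. Write
$L\cong\mathbf{P}/\mathbf{P}f$ with $f$ irreducible.

For any interval $J$ of $k$ integers we have $M=\bigoplus_{i\in J}T^iL$. So
$u^{(i)}\mapsto T^iu$ is a bijection $B\to M$, and by \eqref{band} it commutes with
$R$ and $T$. Hence $M\cong N^f$ if $Z=X$, and $M\cong M^f$ if $Z=Y$.
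\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{An example for generalized Heisenberg algebras}\label{s4}

Take $R=\mathbb{C}[h]$, $t=h$ and the $\mathbb{C}$-linear endomorphism with
$\sigma(h)=h^2$. Then $A$ is a central quotient of a generalized Heisenberg
algebra, and $\pi$ sends $(h-\chi)$ to $(h-\chi^2)$. Let $\theta_i=1$ for $i\leq0$.
For $i\geq1$ let $\theta_i$ be a primitive root of unity of order $2^i$ with
$\theta_i^2=\theta_{i-1}$. Let $M$ be the string module with $I=\Z$ and
$\m_i=(h-\theta_i)$. This is the simple module considered at the end of
\cite[Subsection~6.4]{LMZ}. We have $Xe_i=\theta_ie_{i+1}$ and $Ye_i=e_{i-1}$.

The weight $(h-1)$ is periodic, so rule \eqref{choice} forbids it. Indeed, for
$v=e_{-1}+e_0$ the vector $Xv=e_0+e_1$ has components of two different weights, and
Lemma~\ref{lem3} would fail. For $v=e_0$ the vector $Yv$ has the same weight as
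$v$, although $M$ has infinite support, and Lemma~\ref{lem6} would fail. For the
permitted choice $v=e_1$ we get $L_j=\mathbb{C}e_{j+1}$, and Lemma~\ref{lem5}
applies. The infinite dimensional weight space $M_{(h-1)}=\bigoplus_{j<0}L_j$ needs
no separate treatment.

\end{document}
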